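\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}_p(\mathcal{R})}
\newcommand{\Sig}{\Sigma_{[p]}(\mathcal{R})}
\newcommand{\f}{\varphi}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title{AN ELEMENTARY CONTRACTION OF THE\\ STATES WITH EQUIVALENT SUPPORTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\R$ be a II$_1$ factor with separable predual and $p\in\R$ a nonzero projection. Consider the normal states of $\R$ whose support is equivalent to $p$, in the norm topology, and the set
$$
\Sp=\{v\in\R : v^*v=p\},
$$
in the ultraweak topology. Andruchow and Varela proved that all the homotopy groups of these two spaces vanish, provided that $\R\otimes B(\ell^2)$ has a trace scaling flow. We give a short proof, which needs no flow and shows that both spaces are contractible. The contraction is obtained by rounding the coordinates of a vector of $L^2(\R)$ to step functions. Apart from basic facts about the trace, the only tool is Baire's theorem.
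\end{abstract}

\section{Introduction}

The homotopy type of a set of operators depends strongly on the topology it is given. In the norm topology, the unitary group of an infinite dimensional Hilbert space is contractible (Kuiper \cite{kui}), while that of a II$_1$ factor has fundamental group $\mathbb{R}$ (Araki, Smith and Smith \cite{ass}). In the strong topology this obstruction disappears. Popa and Takesaki \cite{pota} proved that the unitary group of a separable II$_1$ factor $\R$ is then contractible, if $\R\otimes B(\ell^2)$ has a one parameter group of automorphisms scaling the trace. The hyperfinite factor is the main example.

For a nonzero projection $p\in\R$, we are concerned with the sets
$$
\Sp=\{v\in\R: v^*v=p\},
$$
with the ultraweak topology, and
$$
\Sig=\{\hbox{normal states of $\R$ with support equivalent to $p$}\},
$$
with the norm topology. The main theorem of Andruchow and Varela \cite{av} says that, for the factors of Popa and Takesaki, all the homotopy groups of both sets vanish. Its proof builds two fibrations, whose cross sections come from Michael's selection theorem \cite{mic} through Lemma 3 of \cite{pota}, and then uses the contractibility of the unitary groups involved. Ozawa \cite{oza} later found a gap in the proof of that lemma, and repaired the cross section theorem for McDuff subalgebras.

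Recent work provides a second route. Jekel \cite{jek} proved that the unitary group of every separable II$_1$ factor is strongly contractible. Jekel, Ryder and White \cite[Theorem A]{jrw} proved a comparison theorem for continuous families of projections, with which one can lift a sphere of partial isometries, or of supports, to a sphere of unitaries. Together these results remove the need for a flow. Both rest on free probability and on Popa's theorem on free independence in ultrapowers \cite{popa}.

The purpose of this paper is to prove directly that $\Sp$ and $\Sig$ are contractible, for every II$_1$ factor with separable predual. We use no flows, fibrations, selection theorems, ultrapowers or freeness. Nor do we use the contractibility of the unitary group, which comes out as the case $p=1$.

In section 3 we consider the set $\G$ of those $x\in L^2(\R)$ such that $|x|$ has no eigenvalues. It is a dense $G_\delta$ set, and a perturbation of small rank can only create small eigenspaces. In section 4 we write a formula for a contraction of $L^2(\R)$ which, away from the endpoint where it is the identity, is also continuous in the sense of rank. By Baire's theorem, one translation moves countably many of its values into $\G$, and continuity in rank brings along all the others. In section 5 we map $\G$ to $\Sp$ by polar decomposition, and to $\Sig$ by keeping the top part of the spectrum of $|x|$. The theorem follows.

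Several ideas are borrowed. The plan of first regularizing the spectral distribution, and then applying a discontinuous function, is that of \cite{oza} and \cite{jek}. The closest result to section 4 is in \cite[section 5]{jrw}, where elements with atomless spectral measures are shown to be generic in selfless W$^*$-bundles, by means of free independence. Joining two points by step functions goes back to Hartman and Mycielski \cite{hm}. In \cite{oza} unitaries are glued in this way, along a copy of $L^\infty(0,1)$ which commutes with them. The observation added here is that such gluing is continuous in rank for an arbitrary copy of $L^\infty(0,1)$, so that neither commutation nor freeness has to be arranged.

\section{Preliminaries and notations}

From now on $\R$ is a II$_1$ factor with separable predual, $\tau$ is its tracial state, and $p\in\R$ is a nonzero projection. Two projections $e,f\in\R$ are equivalent if and only if $\tau(e)=\tau(f)$, and always $\tau(e\wedge f)\ge\tau(e)-\tau(1-f)$. The unit ball of $\R$ is compact and metrizable in the ultraweak topology. Every II$_1$ factor contains a unital copy of $L^\infty(0,1)$ on which the trace is the Lebesgue integral.

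The closed densely defined operators affiliated with $\R$ form a $*$-algebra \cite{mvn}, in which all our sums and products are taken. The left and right supports of such an operator $x$ have the same trace, and $x=u|x|$ for some unitary $u\in\R$. We write $L^2$ for the separable Hilbert space of those $x$ with $\|x\|_2=\tau(x^*x)^{1/2}<\infty$, and $L^1\cong\R_*$ for the space of those with $\|x\|_1=\tau(|x|)<\infty$.

For $x,y\in L^2$ one has
$$
\big\||x|-|y|\big\|_2^2\le\|x^*x-y^*y\|_1\le(\|x\|_2+\|y\|_2)\,\|x-y\|_2 .
$$
The first inequality is that of Powers and St{\o}rmer (see \cite[Lemma 2.10]{haa}), and the second is H\"older's. Thus $x\mapsto|x|$ is continuous on $L^2$. Each normal state is of the form $\f=\tau(h_\f^2\,\cdot\,)$ for a unique positive unit vector $h_\f\in L^2$, whose support is that of $\f$. By the same inequalities, $\f\mapsto h_\f$ is a homeomorphism from the normal states onto the positive unit vectors of $L^2$.

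We shall pass to the limit using the following routine facts. In the first two, $x_n\to x$ in $L^2$ and $(a_n)$ is a bounded sequence in $\R$.
\begin{enumerate}
\item[a)] If $a_n\to a$ ultraweakly, then $|x_n|a_n\to|x|a$ and $a_n|x_n|\to a|x|$ weakly in $L^2$.
\item[b)] If $\|a_n-a\|_2\to0$, then $x_na_n\to xa$ in $L^2$.
\item[c)] On a bounded subset of $\R$ where $\|\cdot\|_2$ is constant, such as $\Sp$, the ultraweak topology is that of $\|\cdot\|_2$.
\end{enumerate}
Indeed, in a) and b) one may replace $x_n$ by $x$, with an error which tends to zero in $L^2$. Then a) holds because $L^2L^2\subset L^1$, and b) follows by approximating $x$ with elements of $\R$. For c), expand $\|a-b\|_2^2$.

\section{The set $\G$}

For $x\in L^2$, measure the eigenspaces of $|x|$ by
$$
m(x)=\sup\{\tau(q): q\in\R \hbox{ a projection},\ |x|q=\lambda q \hbox{ for some }\lambda\ge0\}.
$$
By the spectral theorem, the condition $|x|q=\lambda q$ is equivalent to $x^*xq=\lambda^2q$. Put
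$$
\G=\{x\in L^2: m(x)=0\}=\{x\in L^2:|x|\hbox{ has no eigenvalues}\}.
$$

\begin{lemm}\label{generic}
$\G$ is a dense $G_\delta$ subset of $L^2$.
\end{lemm}

\begin{proof}
Write $x\in L^2$ as $u|x|$ with $u$ unitary, and let $q_i$ be the projections onto the eigenspaces of $|x|$, with eigenvalues $\lambda_i\ge0$. In each II$_1$ factor $q_i\R q_i$ choose a positive contraction $b_i$ without eigenvalues, and put $b=\sum_i b_i$. For $\delta>0$, the positive operator $|x|+\delta b$ is the direct sum of the operators $\lambda_iq_i+\delta b_i$ and of the restriction of $|x|$ to the range of $1-\sum_i q_i$. None of these has eigenvalues. So $u(|x|+\delta b)$ lies in $\G$, at distance at most $\delta$ from $x$. This proves density.

For $\epsilon>0$, let $Z_\epsilon$ be the set of $x\in L^2$ such that $|x|q=\lambda q$ for some $\lambda\ge0$ and some projection $q$ with $\tau(q)\ge\epsilon$. The complement of $\G$ is $\bigcup_k Z_{1/k}$, so it suffices to see that $Z_\epsilon$ is closed. Suppose that $x_n\to x$, with $|x_n|q_n=\lambda_nq_n$ and $\tau(q_n)\ge\epsilon$. Then $\lambda_n\le\epsilon^{-1/2}\|x_n\|_2$. Passing to a subsequence, $\lambda_n\to\lambda$ and $q_n\to a$ ultraweakly, where $0\le a\le1$ and $\tau(a)\ge\epsilon$. By a), $|x|a=\lambda a$. The support $q$ of $a$ then satisfies $|x|q=\lambda q$ and $\tau(q)\ge\tau(a)\ge\epsilon$.
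\end{proof}

The next lemma is the version for $\R$ of a familiar property of matrices: a perturbation changes the multiplicity of an eigenvalue by at most its rank.

\begin{lemm}\label{rank}
If $x,y\in L^2$ and $xe=ye$ for a projection $e\in\R$, then
$$
|m(x)-m(y)|\le2\tau(1-e).
$$
\end{lemm}

\begin{proof}
Put $z=x^*x-y^*y$, so that $eze=0$. Let $f$ be the projection onto the kernel of $(1-e)z$. The left support of this operator lies under $1-e$, hence $\tau(1-f)\le\tau(1-e)$. Given a projection $q$ with $x^*xq=\lambda^2q$, put $q'=q\wedge e\wedge f$. Then $\tau(q')\ge\tau(q)-2\tau(1-e)$, and
$$
zq'=ezeq'+(1-e)zfq'=0 .
$$
Therefore $y^*yq'=x^*xq'=\lambda^2q'$. It follows that $m(y)\ge m(x)-2\tau(1-e)$, and the roles of $x$ and $y$ can be exchanged.
\end{proof}

\section{Deformation of $L^2$ into $\G$}

Fix a copy of $L^\infty(0,1)$ in $\R$ as in section 2. For a real number $c$, let $[c]\in L^\infty(0,1)$ be the step function
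$$
[c](t)=\lfloor c+t\rfloor,\qquad 0<t<1 .
$$
This is the usual randomized rounding of $c$. It satisfies $\|[c]-c\|\le1$ and $\tau([c])=c$. If $0\le r\le1$ then $[r]$ is a projection, with $[0]=0$ and $[1]=1$. For $c\le c'$, the function $[c']-[c]$ takes nonnegative integer values and has integral $c'-c$. Thus
\begin{equation}\label{round}
[c] \hbox{ and } [c'] \hbox{ coincide outside a set of measure at most } |c-c'| .
\end{equation}
In particular, by b), the map $(x,c)\mapsto x[c]$ is continuous from $L^2\times\mathbb{R}$ to $L^2$.

\begin{prop}\label{deformation}
There is a continuous map $H:L^2\times[0,\infty]\to L^2$ such that $H(x,0)$ does not depend on $x$, $H(x,\infty)=x$, and $H(x,s)\in\G$ whenever $s<\infty$.
\end{prop}

\begin{proof}
Let $(\xi_j)_{j\ge1}$ be an orthonormal basis of $L^2$ as a real Hilbert space. Denote by $c_j(x)\in\mathbb{R}$ the coordinates of $x$, and put $P_kx=\sum_{j\le k}c_j(x)\xi_j$. We round these coordinates, setting $F_0=0$ and
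$$
F_k(x)=\frac1{k^2}\sum_{j=1}^k\xi_j\,[k^2c_j(x)],\qquad k\ge1 .
$$
Then we join consecutive maps: for $k=0,1,2,\dots$ and $0\le r\le1$, put
$$
F(x,k+r)=F_k(x)\,(1-[r])+F_{k+1}(x)\,[r],\qquad F(x,\infty)=x .
$$

The map $F$ is well defined, and it is continuous on $L^2\times[0,\infty)$ by the observation following (\ref{round}). Since $\|[c]-c\|\le1$, we have $\|F_k(x')-P_kx'\|_2\le1/k$ for every $x'$. Hence
$$
\|F_k(x')-x\|_2\le 1/k+\|x'-x\|_2+\|P_kx-x\|_2 ,
$$
which tends to zero as $x'\to x$ and $k\to\infty$. Moreover
$$
\|F(x',k+r)-x\|_2\le\|F_k(x')-x\|_2+\|F_{k+1}(x')-x\|_2 .
$$
So $F$ is continuous also at the points $(x,\infty)$.

We claim that, for each $y\in L^2$, the function
\begin{equation}\label{function}
(x,s)\mapsto m\big(y+F(x,s)\big)
\end{equation}
is continuous on $L^2\times[0,\infty)$. Fix $k$, and take $x,x'\in L^2$ and $r,r'\in[0,1]$. The formula for $F(x,k+r)$ involves finitely many step functions $[\,\cdot\,]$, all of them multiplying on the right. Let $e\in L^\infty(0,1)$ be the indicator of the set where each of them agrees with its counterpart in $F(x',k+r')$. Then $F(x,k+r)e=F(x',k+r')e$, and by (\ref{round})
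$$
\tau(1-e)\le|r-r'|+\big(k^3+(k+1)^3\big)\|x-x'\|_2 .
$$
By Lemma \ref{rank}, the function (\ref{function}) is Lipschitz on $L^2\times[k,k+1]$, which proves the claim.

Now let $(x_i,s_i)$, $i\ge1$, be a dense sequence in $L^2\times[0,\infty)$. By Lemma \ref{generic} and Baire's theorem, there exists
$$
y\in\bigcap_{i\ge1}\big(\G-F(x_i,s_i)\big).
$$
For this $y$, the continuous function (\ref{function}) vanishes on a dense set, and therefore everywhere. That is, $y+F(x,s)\in\G$ for all $x\in L^2$ and $s<\infty$. The map $H(x,s)=y+F(x-y,s)$ has the required properties.
\end{proof}

\section{States and partial isometries of a II$_1$ factor}

It remains to pass from $\G$ to the two spaces of the theorem. We begin with the partial isometries. Let $X$ be the set of $x\in L^2$ such that $xp$ has right support $p$. For $x\in X$, the polar decomposition
$$
xp=\pi(x)\,|xp|
$$
defines an element $\pi(x)\in\Sp$. We have $\G\subset X$, because the elements of $\G$ have trivial kernel. Also $\Sp\subset X$, and $\pi(v)=v$ for $v\in\Sp$.

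\begin{lemm}\label{polar}
The map $\pi:X\to\Sp$ is continuous.
\end{lemm}

\begin{proof}
Let $x_n\to x$ in $X$, and let $w$ be the ultraweak limit of a subsequence of $\pi(x_n)$. Then $wp=w$, and by a), $xp=w|xp|$. Thus $(w-\pi(x))|xp|=0$. Since $|xp|$ has support $p$, this gives $w=\pi(x)$. By compactness of the unit ball, $\pi(x_n)\to\pi(x)$ ultraweakly.
\end{proof}

For the states, let $Y$ be the set of $x\in L^2$ such that, for some $c\ge0$, the spectral projection $\chi_{(c,\infty)}(|x|)$ has trace $\tau(p)$. Call this projection $q(x)$. It does not depend on the choice of $c$, because these spectral projections are nested and $\tau$ is faithful. The operator $|x|q(x)$ is positive, and its support is $q(x)$, which is equivalent to $p$. We can therefore define $\sigma(x)\in\Sig$ by
$$
h_{\sigma(x)}=\frac{|x|q(x)}{\big\||x|q(x)\big\|_2}.
$$
If $x\in\G$, the function $c\mapsto\tau(\chi_{(c,\infty)}(|x|))$ is continuous, equals $1$ at $c=0$, and tends to $0$ at infinity. Hence $\G\subset Y$. If $\f\in\Sig$, then $h_\f\in Y$ (take $c=0$), and $\sigma(h_\f)=\f$.

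\begin{lemm}\label{cut}
The map $\sigma:Y\to\Sig$ is continuous.
\end{lemm}

\begin{proof}
We use Ky Fan's maximum principle in the following form. For $x\in Y$, the projection $q(x)$ is the only point where $a\mapsto\tau(|x|a)$ attains its maximum on the ultraweakly compact set
$$
C=\{a\in\R:0\le a\le1,\ \tau(a)=\tau(p)\}.
$$
To check this, let $q=q(x)=\chi_{(c,\infty)}(|x|)$, and let $d_+,d_-$ be the positive and negative parts of $|x|-c$. Then $d_+$ has support $q$, and $d_-q=0$. For $a\in C$,
$$
\tau\big(|x|(q-a)\big)=\tau\big((|x|-c)(q-a)\big)=\tau\big(d_+(1-a)\big)+\tau(d_-a)\ge0 .
$$
Equality forces $(1-a)q=0$. Then $a\ge q$, and $a=q$ because the traces agree.

Now let $x_n\to x$ in $Y$, and let $a\in C$ be the ultraweak limit of a subsequence of $q(x_n)$. We have $\tau(|x_n|q(x_n))\ge\tau(|x_n|q(x))$, and by a) this yields $\tau(|x|a)\ge\tau(|x|q(x))$. So $a=q(x)$. By compactness $q(x_n)\to q(x)$ ultraweakly, and by c) also in $L^2$. By b), $|x_n|q(x_n)\to|x|q(x)\ne0$ in $L^2$. Therefore $\sigma(x_n)\to\sigma(x)$ in norm.
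\end{proof}

We can now prove the theorem.

\begin{theo}\label{main}
Let $\R$ be a II$_1$ factor with separable predual, and $p\in\R$ a nonzero projection. Then $\Sp$, in the ultraweak topology, and the set $\Sig$ of normal states with support equivalent to $p$, in the norm topology, are contractible. In particular, all their homotopy groups are trivial.
\end{theo}

\begin{proof}
The inclusion $\Sp\subset L^2$ and the map $\f\mapsto h_\f$ are continuous, by section 2. With $H$ as in Proposition \ref{deformation}, consider
$$
\Sp\times[0,\infty]\to\Sp,\qquad (v,s)\mapsto\pi\big(H(v,s)\big),
$$
and
$$
\Sig\times[0,\infty]\to\Sig,\qquad (\f,s)\mapsto\sigma\big(H(h_\f,s)\big).
$$
These maps are defined for $s<\infty$ because $\G\subset X\cap Y$, and for $s=\infty$ because $v\in X$ and $h_\f\in Y$. They are continuous by Lemmas \ref{polar} and \ref{cut}. Each is constant at $s=0$ and is the identity at $s=\infty$.
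\end{proof}

The excluded case $p=0$ is degenerate: $\mathcal{S}_0(\R)$ is a point, and no state has support $0$. For $p=1$, the set $\Sp$ is the unitary group of $\R$, and one recovers Jekel's theorem \cite{jek}.

\begin{rema}
The homotopy groups of both spaces vanish even when the predual of $\R$ is not separable. Indeed, if ``equivalent to $p$'' is read as ``of trace $\tau(p)$'', the proofs above apply to any von Neumann algebra with separable predual, with a faithful normal tracial state $\tau$, and without minimal projections. The image of a sphere in $\Sp$, or in $\Sig$ via $\f\mapsto h_\f$, is a compact subset of $L^2$. It therefore lies in $L^2(\mathcal{N})$ for a countably generated von Neumann subalgebra $\mathcal{N}\subset\R$, which we may suppose to contain $p$ and $L^\infty(0,1)$. Then $\mathcal{N}$ is an algebra of the kind just described, and the sphere contracts inside the corresponding space of $\mathcal{N}$.
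\end{rema}

\end{document}
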